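\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\good}{\mathcal{F}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\sols}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\comp}{\textnormal{\textsc{complete}}}
\newcommand{\restr}{\textnormal{\textsc{restr}}}
\newcommand{\nxt}{\textnormal{\textsc{next}}}
\newcommand{\leader}{\textnormal{\textsc{leader}}}
\newcommand{\parent}{\textnormal{\textsc{parent}}}
\newcommand{\children}{\textnormal{\textsc{children}}}

\begin{document}
\sloppy

\title{Listing Maximal Solutions of Accessible Set Systems\\ in Polynomial Space}
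\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set system is accessible if every nonempty solution remains a solution after the removal of some element. When the input-restricted problem and the completion of solutions are tractable, its $\alpha$ maximal solutions can be listed with polynomial delay by storing all of them. Polynomial space was known only under further assumptions, such as commutability, strong accessibility, or a prefix-closed ordering of the solutions. We show that (i)~accessibility alone gives polynomial space, with total time $\alpha^{2+\eps}$ up to polynomial factors, and the same holds for every proximity search whose proximity is efficiently computable; and (ii)~polynomial delay cannot be retained, as a black-box algorithm with $\alpha^{1/110}$ bits of memory needs more than $\alpha^{1+1/54}$ steps. For strongly accessible systems given only by a membership test, we also prove under SETH that the known cost of $2^q$ per solution has the optimal base, where $q$ is the largest size of a solution.
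\end{abstract}

\section{Introduction}
\label{sec:intro}

Many algorithms for listing maximal subgraphs explore a directed graph whose nodes are the subgraphs to be listed. A small change to one solution, followed by a greedy completion, produces another, and a connectivity argument shows that nothing is missed. This scheme covers feedback sets, bipartite, chordal and degenerate subgraphs, and many other cases~\cite{Cao,CKS,Proximity,CU,SS}. Its weak point is memory, since a graph search must remember the nodes it has visited and there may be exponentially many.

Reverse search~\cite{AF} avoids this cost when the solutions can be arranged in a tree whose edges are easy to recognize. Such trees have been found for increasingly large classes of problems. This paper asks how far that progression can go.

\paragraph*{Set systems and maximality.}
A set system $(\univ,\good)$ consists of a ground set of $n$ elements and a family $\good\subseteq 2^{\univ}$ of \emph{solutions}, with $\emptyset\in\good$. We write $\alpha$ for the number of inclusion-maximal solutions and $q$ for the largest size of a solution. The following classes are listed from the smallest to the largest. A system is
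\begin{itemize}
\item \emph{hereditary} if all subsets of solutions are solutions;
\item \emph{commutable} if it is strongly accessible and, for nonempty solutions $X\subset Y$ and $a,b\in Y\setminus X$, the conditions $X\cup\{a\},X\cup\{b\}\in\good$ imply $X\cup\{a,b\}\in\good$;
\item \emph{strongly accessible} if, for solutions $X\subsetneq Y$, some $z\in Y\setminus X$ has $X\cup\{z\}\in\good$;
\item \emph{accessible} if every nonempty solution $X$ has an element $z$ with $X\setminus\{z\}\in\good$.
\end{itemize}

The system is accessed through three deterministic routines. The first tests membership in $\good$. The second, $\comp(X)$, returns a maximal solution containing the solution $X$. The third, $\restr(P,w)$, solves the \emph{restricted problem}~\cite{CKS,LLR}: for a maximal solution $P$ and $w\notin P$, it lists the solutions that are maximal among those contained in $P\cup\{w\}$. We call a class of systems \emph{tractable} if all three run in polynomial time. Under strong accessibility, $\comp$ is a greedy loop of membership tests. Without it the greedy loop may stop too early, so we include $\comp$ among the given routines.

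\paragraph*{Case studies and open problems.}
Conte, Grossi, Marino and Versari~\cite{CGMV} obtained polynomial delay and polynomial space for tractable commutable systems. They asked whether reverse search can do without commutability, or without strong accessibility. A theorem of Brosse, Limouzy and Mary~\cite{BLM} answers the first question. It requires an ordering of each solution that can be built greedily from its first element onwards, and strongly accessible systems have one. In an accessible system, the natural ordering is obtained from the last element backwards, and their theorem does not apply.

The same obstacle arises in \emph{proximity search}~\cite{Proximity,CU}, which gives polynomial delay for many problems whose restricted problem has exponentially many solutions. Our running example is the listing of maximal induced $k$-degenerate subgraphs for fixed $k$. The algorithm of~\cite{Proximity} for this problem relies on an elimination order and uses exponential space.

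\paragraph*{Results.}
We answer the second question of~\cite{CGMV}. For every fixed $\eps>0$, the maximal solutions of a tractable accessible system can be listed in time $\alpha^{2+\eps}\poly(n)$ and polynomial space. A variant runs in incremental polynomial time and polynomial space. Both statements hold for every proximity searchable problem with polynomial-time computable proximity (Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}).

One would like polynomial delay here as well. We prove that no general framework can provide it. Some accessible systems, whose restricted problems have at most four solutions, force every algorithm with $\alpha^{1/110}$ bits of memory to perform more than $\alpha^{1+1/54}$ calls and outputs (Theorem~\ref{thm:lower}). This holds even if the algorithm is randomized and may repeat solutions. The bound is unconditional in the black-box model. Proving its analogue for explicitly given routines would separate \textsc{p} from \textsc{pspace}.

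Finally, for strongly accessible systems given only by a membership test, \cite{CGMV} achieves delay $2^q\poly(n)$ and proves a lower bound of $2^{q/2}$ per solution under the Strong Exponential Time Hypothesis (SETH). We raise the lower bound to $2^{(1-\eps)q}$ (Theorem~\ref{thm:seth}). Table~\ref{tbl:summary} summarizes the situation.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{4.3cm}|p{5cm}|p{5.3cm}|}
\hline
\textsc{class} & \textsc{previous work} & \textsc{this work}\\
\hline\hline
Commutable, tractable & polynomial delay and space~\cite{CGMV} & \\
\hline
Strongly accessible, tractable & polynomial delay and space~\cite{BLM} & \\
\hline
Accessible, tractable; or computable proximity & polynomial delay, exponential space~\cite{Proximity,CU} & polynomial space and time $\alpha^{2+\eps}$; black-box lower bound $\alpha^{1+1/54}$ in polynomial space\\
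\hline
Strongly accessible, membership test only & delay $2^q$; SETH lower bound $2^{q/2}$~\cite{CGMV} & SETH lower bound $2^{(1-\eps)q}$\\
\hline
\end{tabular}
\caption{Summary of results. Factors polynomial in $n$ are omitted.}
\label{tbl:summary}
\end{table}

\paragraph*{Techniques.}
In all these problems one can compute a short \emph{route} from a fixed solution to any given solution. It is tempting to let the parent of a solution be its predecessor on its own route, but this relation may have cycles. We elect a leader in each cycle, let it move one step further back along its route, and repeat. This always gives a tree. The direct way to find leaders takes exponential time, and we show that a polynomial-size cache, organized by the cost of its entries, makes it almost linear in $\alpha$.

For the lower bound we hide many cycles among decoys that are reached far more often. The routes are arranged so that recognizing a hidden cycle is more expensive than a polynomial-delay algorithm can afford. We then encode this graph as an accessible set system.

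\section{Related work}
\label{sec:related}

\paragraph*{The restricted problem.}
Lawler, Lenstra and Rinnooy Kan~\cite{LLR} reduced the listing problem for hereditary systems to the restricted problem. Cohen, Kimelfeld and Sagiv~\cite{CKS} treated connected hereditary properties using exponential space, and~\cite{CGMV} reduced the space to polynomial for all commutable systems.

Some assumption like accessibility is needed for any such reduction. Let $\good=\{\emptyset,S,T\}$, where $S=\comp(\emptyset)$ is half of $\univ$ and $T$ is an unknown subset of the other half with $|T|\geq2$. Only a call with argument $T$ reveals anything about $T$, so exponentially many calls are needed.

\paragraph*{Proximity search and prefix-closed orderings.}
A family $\sols\subseteq2^{\univ}$ is \emph{proximity searchable}~\cite{Proximity} if one member and a neighbor function are computable in polynomial time, and there is a proximity $S\tilde\cap T\subseteq\univ$ with the following property: whenever $S\neq T$, some neighbor $S'$ of $S$ has $|S'\tilde\cap T|>|S\tilde\cap T|$. Typically each $T$ is ordered so that its prefixes are solutions, and $S\tilde\cap T$ is the longest prefix of $T$ contained in $S$.

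The closest work to ours is~\cite{BLM}. It gives polynomial delay and polynomial space when this ordering is \emph{prefix-closed}, meaning that the next element of $T$ is selected by a priority rule depending only on the current prefix. That paper also introduced the use of computed routes to define parents, and there prefix-closedness excludes cycles. In a strongly accessible system, always taking the smallest addable element of $T$ is such a rule, which explains the second row of Table~\ref{tbl:summary}.

\paragraph*{Low memory enumeration.}
We refer to~\cite{Strozecki} for a survey. Output-polynomial time with polynomial space has been obtained for individual problems, such as potential maximal cliques~\cite{PMC}. That paper removes duplicates by restarting a computation, a device we also use.

Our contraction of cycles follows the pattern of Edmonds' branching algorithm~\cite{Edmonds}. Cycle leaders are familiar from in-place permutation~\cite{FMP}, and we detect cycles by a variant of Gosper's method~\cite{Hakmem}. Trading a larger table for fewer levels of recursion is in the spirit of Barnes and Ruzzo~\cite{BR}.

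\paragraph*{Lower bounds.}
Conditional lower bounds that exclude polynomial delay, such as Mary's for transversals of hypergraphs of dimension four~\cite{Mary}, apply regardless of memory. Our hard instances do admit polynomial delay when memory is unlimited. The proof uses the division into stages of Borodin and Cook~\cite{BC} and a random version of the superimposed codes of Kautz and Singleton~\cite{KS}.

\section{Enumeration Framework for Accessible Set Systems}
\label{sec:framework}

\subsection{Roadmap}

Section~\ref{sec:routes} isolates the one property we need, the existence of computable routes. Section~\ref{sec:leaders} builds a reverse search tree from arbitrary routes, and Section~\ref{sec:memory} shows how to traverse it in polynomial space. The lower bounds in Sections~\ref{sec:lower} and~\ref{sec:seth} can be read independently. Throughout, subsets of $\univ$ are compared lexicographically.

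\subsection{Using reverse search: routes}
\label{sec:routes}

\begin{definition}
\label{def:routed}
A family $\sols\subseteq2^{\univ}$ is \emph{routed with length $L\geq1$} by a member $r\in\sols$, a function $\nxt:\sols\to2^{\sols}$ and functions $p_0,\dots,p_L:\sols\to\sols$ if, for every $S\in\sols$,
\begin{enumerate}
\item $p_0(S)=S$ and $p_L(S)=r$;
\item for $0\leq i<L$, either $p_i(S)=p_{i+1}(S)$ or $p_i(S)\in\nxt(p_{i+1}(S))$.
\end{enumerate}
\end{definition}

Thus $p_i(S)$ lies $i$ steps before $S$ on a route from $r$ to $S$. The routes of different members need not agree in any way.

\begin{lemma}
\label{lem:routes}
The following families are routed with length $n$, with $r$, $\nxt$ and the $p_i$ computable in polynomial time:
\begin{enumerate}
\item the maximal solutions of a tractable accessible set system;
\item any proximity searchable family whose proximity is computable in polynomial time.
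\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $r=\comp(\emptyset)$ and
\[
\nxt(P)=\{\comp(R): w\notin P,\ R\in\restr(P,w)\}.
\]
Given a maximal solution $T$, repeatedly delete the smallest element whose deletion leaves a solution. This yields solutions $\emptyset=T_0\subset T_1\subset\dots\subset T_{|T|}=T$. Put $T_j=T$ for $|T|<j\leq n$.

We construct maximal solutions $S_j\supseteq T_j$, starting with $S_0=r$. If $T_{j+1}\subseteq S_j$, let $S_{j+1}=S_j$. Otherwise $T_{j+1}=T_j\cup\{w\}$ with $w\notin S_j$, and some $R\in\restr(S_j,w)$ contains $T_{j+1}$. Take the first such $R$ and let $S_{j+1}=\comp(R)$. By maximality $S_n=T$, and we set $p_i(T)=S_{n-i}$.

For the second part, let $\nxt$ be the neighbor function and $r$ the given member. Starting from $r$, move to the first neighbor with larger proximity to $T$, and stay at $T$ once it is reached. The size of the proximity can increase at most $n$ times, so $n$ steps suffice.
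\end{proof}

\begin{example}
\label{ex:degenerate}
A graph is $k$-degenerate if it can be emptied by repeatedly deleting a vertex of degree at most $k$. We recall the proximity search of~\cite{CU} for maximal induced $k$-degenerate subgraphs. The neighbors of $S$ are the greedy completions of $(S\setminus N(w))\cup Y\cup\{w\}$, where $w\notin S$, $Y\subseteq S\cap N(w)$ and $|Y|\leq k$. These sets are $k$-degenerate, since $w$ can be deleted first.

Order a target $T$ by reversing its deletion order. If $X$ is the longest prefix contained in $S$ and $w$ is the next vertex, then $Y=X\cap N(w)$ gives a neighbor containing $X\cup\{w\}$. The order is computable in polynomial time, so Lemma~\ref{lem:routes} applies for every fixed $k$.
\end{example}

\subsection{Using reverse search: leaders}
\label{sec:leaders}

Fix a routed family $\sols$ with $\alpha$ members.

\begin{definition}
\label{def:leader}
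Let $\rho_0(S)=S$. For $1\leq i\leq L$, the \emph{$i$-orbit} of $S$ is the eventually periodic sequence
\[
x_0=\rho_{i-1}(S),\qquad x_{t+1}=\rho_{i-1}(p_i(x_t)),
\]
and $\rho_i(S)$ is the least member of its cycle. A value of $\rho_i$ is an \emph{$i$-leader}, and the set of members with a given value of $\rho_i$ is an \emph{$i$-class}.
\end{definition}

\begin{lemma}
\label{lem:leaders}
The following hold for every $S\in\sols$.
\begin{enumerate}
\item If $j\leq i$, then $\rho_j(\rho_i(S))=\rho_i(\rho_j(S))=\rho_i(S)$. In particular, each $i$-class is a union of $j$-classes.
\item For each term $x_t$ of the $i$-orbit of $S$, both $x_t$ and $p_i(x_t)$ are in the $i$-class of $S$.
\item If $S$ is an $i$-leader, then $\rho_i(p_i(S))=S$.
\item There is exactly one $L$-leader.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first three claims by induction on $i$, the case $i=0$ being trivial. Each $x_t$ is a value of $\rho_{i-1}$ and is therefore fixed by $\rho_j$ for $j<i$. Hence the $i$-orbit of $x_t$ is $x_t,x_{t+1},\dots$, and that of $p_i(x_t)$ is $x_{t+1},x_{t+2},\dots$. Both have the same cycle as the orbit of $S$, which proves claim~2.

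As $\rho_i(S)$ is one of the $x_t$, it is fixed by $\rho_j$ for all $j\leq i$. For $j<i$, the members $S$ and $\rho_j(S)$ have the same $i$-orbit. This proves claim~1. Claim~3 is claim~2 with $x_0=S$.

Finally, $p_L$ is constant, so every $L$-orbit equals $\rho_{L-1}(r)$ from its second term on.
\end{proof}

The \emph{level} of $S$ is the largest $i$ such that $S$ is an $i$-leader. The \emph{root} is the unique member of level $L$. For a member $S$ of level $i<L$, define
\[
\parent(S)=p_{i+1}(S).
\]

\begin{example}
Let $\sols=\{r,a,b\}$ with $a<b$, and let the routes be $r\to b\to a$ and $r\to a\to b$. Each of $a,b$ is the predecessor of the other. Here $\rho_1(a)=\rho_1(b)=a$, so $b$ has level $0$ and parent $a$, while $a$ has level $1$ and parent $r$. The parent $r$ can recover $a$ by moving to $b$ and applying $\rho_1$.
\end{example}

\begin{lemma}
\label{lem:tree}
The function $\parent$ defines a spanning tree of $\sols$. Moreover, $\children(P)$ in Algorithm~\ref{alg:main} yields each child of $P$ exactly once and nothing else, provided that $\leader(i,S)$ returns $\rho_i(S)$.
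\end{lemma}
\begin{proof}
We show by induction on $i$ that following parents from any $S$ reaches $\rho_i(S)$. By induction we reach the first term $x_0$ of the $i$-orbit. If a term $x_t$ is different from $\rho_i(S)$, it has level exactly $i-1$ by Lemma~\ref{lem:leaders}. Its parent is then $p_i(x_t)$, from which we reach $x_{t+1}$, again by induction. So we eventually reach $\rho_i(S)$. Taking $i=L$ proves the first statement.

Now let $S$ have level $i<L$, and put $Q=p_i(S)$ and $P=p_{i+1}(S)$. By Lemma~\ref{lem:leaders}, $\rho_i(Q)=S$. If $P=Q$, the $(i+1)$-orbit of $S$ would be constant and $S$ would be an $(i+1)$-leader. Hence $Q\in\nxt(P)$, and $S$ is yielded for the pair $(Q,i)$.

Conversely, a member $S$ yielded for a pair $(Q,i)$ has level $i$ and parent $P$, and satisfies $Q=p_i(S)$. The pair is therefore determined by $S$.
\end{proof}

\begin{algorithm}[t]
\caption{Framework for routed families}
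\label{alg:main}
\small
\DontPrintSemicolon
\SetKwProg{myproc}{Function}{}{}
\SetKw{Yield}{yield}
Traverse the tree from $\leader(L,r)$, printing each member on its first visit\;
\BlankLine
\myproc{$\children(P)$}{
 \ForEach{$Q\in\nxt(P)$, \textnormal{in increasing order}}{
  \For{$i\gets0$ \KwTo $L-1$}{
   $S\gets\leader(i,Q)$\;
   \lIf{$p_i(S)=Q$, $p_{i+1}(S)=P$ \textnormal{and} $\leader(i+1,S)\neq S$}{\Yield $S$}
  }
 }
}
\BlankLine
\myproc{$\leader(i,S)$}{
 \lIf{$i=0$}{\Return $S$}
 $x\gets\leader(i-1,S)$\;
 \Repeat{\textnormal{$x$ equals a checkpoint}}{
  \lIf{\textnormal{$(i,x)$ is in the cache}}{\Return $x$}
  $x\gets\leader(i-1,p_i(x))$\;
 }
 continue the iteration once around the cycle, and let $T$ be its least member\;
 insert $(i,T)$ in the cache and \Return $T$\;
}
\end{algorithm}

\section{Cached Enumeration and Memory Usage}
\label{sec:memory}

We now specify the checkpoints and the cache of $\leader$. Fix $0<\eps\leq1$ and put
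\[
A=(L+1)(6L+1),\qquad K=\lceil A^{1+1/\eps}\rceil.
\]

Each call keeps its own \emph{checkpoints}. When it computes the term $x_t$, these are the terms $x_{t_j}$ for $0\leq j\leq n$, where $t_j$ is the largest multiple of $2^j$ smaller than $t$. They are easily updated as $t$ grows.

The \emph{cache} is shared by all calls and consists of first-in-first-out queues $\mathcal Q_0,\mathcal Q_1,\dots$, each of capacity $2(L+1)K$. The \emph{cost} of a call is the number of calls in its recursion tree, itself included. A call of cost $c$ that reaches the last line inserts its pair in $\mathcal Q_{\lfloor\log_2c\rfloor}$. A call that returns from inside the loop is a \emph{hit}. We say that $\leader(i,S)$ is a call \emph{on} the $i$-class of $S$, and we regard classes with different indices as different.

\begin{lemma}
\label{lem:onecall}
A call $\leader(i,S)$ returns $\rho_i(S)$, and all arguments in its recursion tree lie in the $i$-class of $S$. For $i\geq1$, it directly makes at most four calls on each $(i-1)$-class, and at most one if it is a hit. It is a hit if $(i,\rho_i(S))$ stays in the cache throughout the call.
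\end{lemma}
\begin{proof}
We use induction on $i$, together with the invariant that $T$ is an $i$-leader for each cached pair $(i,T)$. The direct calls compute the terms of the $i$-orbit, and the call that computes $x_t$ is on the $(i-1)$-class of $x_t$. By Lemma~\ref{lem:leaders}, all arguments are in the $i$-class of $S$, and the only $i$-leader on the orbit is $\rho_i(S)$. So the returned value is correct.

Let the orbit have preperiod $\mu$ and period $\lambda\leq2^n$. Choose $j$ with $\lambda\leq2^j<2\lambda$, and let $u<\mu+2\lambda$ be the first multiple of $2^j$ that is at least $\mu$. When $x_{u+\lambda}=x_u$ is computed, $x_u$ is a checkpoint. Thus the loop ends before index $\mu+3\lambda$ and the last lap ends before index $\mu+4\lambda$. No value is computed more than four times.

The first occurrence of $\rho_i(S)$ precedes every repetition, and no pair with first component $i$ is inserted while the loop runs. A hit can therefore happen only at that occurrence, when all computed terms are distinct. It does happen if the pair is then in the cache.
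\end{proof}

Without the cache, the factor four could be paid at each of the $L$ levels. The next lemma is the key to the upper bound.

\begin{lemma}
\label{lem:cache}
Watch any call to $\leader$ until $t$ calls of its recursion tree have started, itself included. If these have $s$ distinct members of $\sols$ as arguments, then $t\leq(As)^{1+\eps}$.
\end{lemma}
\begin{proof}
We prove by induction on $k$ that
\begin{equation}
\label{eq:cache}
t\leq K^k\quad\text{implies}\quad t\leq A^ks,
\end{equation}
whatever the initial state of the cache. The case $k=0$ is trivial, so let $k\geq1$. The \emph{weight} of a call is the number of the $t$ calls that lie in its recursion tree. For a call that has finished, this is its cost. A call is \emph{long} if its weight exceeds $K^{k-1}$ and \emph{short} otherwise.

Calls with the same index $i$ have disjoint recursion trees. Hence fewer than $2(L+1)K$ calls have weight above $K^{k-1}/2$. If a long call inserts a pair in $\mathcal Q_b$, then $2^b>K^{k-1}/2$, so only such calls insert in $\mathcal Q_b$. The pair therefore stays in the cache for the rest of the watch, and by Lemma~\ref{lem:onecall} every later call on that class is a hit if it finishes. Calls on the same class are never nested. It follows that all but at most two long calls on a given class are hits: one may insert a pair, and one may be unfinished.

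For a class $C$, let $e(C)$ count the calls on $C$ that are either the watched call or made directly by a long call. Every long call on $C$ is counted, because the caller of a long call is long. Let $C$ be an $(i-1)$-class contained in the $i$-class $C'$, where $i$ is at most the index of the watched call. By Lemma~\ref{lem:onecall} and the previous paragraph, $e(C)\leq e(C')+6$. Since $e=1$ for the class of the watched call, $e(C)\leq6L+1$ for all $C$.

Let $s_C$ be the number of distinct arguments that lie in $C$. By induction, a short call on $C$ has weight at most $A^{k-1}s_C$. Each of the $t$ calls is either long or in the recursion tree of a counted short call. Each argument lies in $L+1$ classes, so
\[
t\leq\sum_C e(C)\,A^{k-1}s_C\leq(6L+1)(L+1)A^{k-1}s=A^ks.
\]
This proves~\eqref{eq:cache}.

For $t>1$, choose $k$ with $K^{k-1}<t\leq K^k$. Then $A^{k-1}\leq t^{\eps/(1+\eps)}$, so~\eqref{eq:cache} gives $t^{1/(1+\eps)}\leq As$.
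\end{proof}

\begin{theorem}
\label{thm:upper}
Fix $\eps>0$. Let $\sols$ be a family of $\alpha$ sets, routed with length $L\leq\poly(n)$. Suppose that computing $r$, listing $\nxt(S)$ and evaluating $p_i(S)$ each take at most $\tau$ time and $\sigma$ space. Then $\sols$ can be listed without repetitions in
\[
\alpha^{2+\eps}\poly(n,\tau)\ \text{ time}\qquad\text{and}\qquad O(\sigma)+\poly(n)\ \text{ space}.
\]
A second algorithm, with the same space bound, prints its first $j$ sets within time $j^{4+\eps}\poly(n,\tau)$ for every $j\leq\alpha$, and stops within time $\alpha^{4+\eps}\poly(n,\tau)$. The polynomials depend on $\eps$.
\end{theorem}
\begin{proof}
We may assume $\eps\leq1$. Traverse the tree of Lemma~\ref{lem:tree} depth first. As usual in reverse search, no stack is needed. On leaving a member $S$, we compute its level $i$ with $O(L)$ calls to $\leader$, and resume $\children(p_{i+1}(S))$ after the pair $(p_i(S),i)$. The successor of $Q$ in $\nxt(P)$ is found by listing $\nxt(P)$ again.

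Since $|\nxt(P)|\leq\tau$, each visited member accounts for $O(\tau L)$ outermost calls to $\leader$. Each has cost at most $(A\alpha)^{1+\eps}$ by Lemma~\ref{lem:cache}, which gives the time bound. The same estimate shows that only $O(n+\log L)$ queues are used, each holding $O(LK)$ pairs. The recursion of $\leader$ has depth at most $L+1$ and stores $O(n)$ sets and counters per call. This gives the space bound.

Say that the algorithm \emph{touches} a member when it visits it or passes it to $\leader$. Lemma~\ref{lem:cache} applies to unfinished calls too. So while at most $j$ distinct members have been touched, the elapsed time is at most $j^{2+\eps}\poly(n,\tau)$. The second algorithm runs the first with its output suppressed. Whenever a member is touched, it reruns a separate copy from the start to check whether this is the first time, and prints the member if so. This at most squares the time, up to polynomial factors, and doubles the space. Replacing $\eps$ by $\eps/2$ completes the proof.
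\end{proof}

Combining this with Lemma~\ref{lem:routes} and Example~\ref{ex:degenerate} gives the following.

\begin{corollary}
\label{cor:upper}
For every fixed $\eps>0$, the following can be listed in time $\alpha^{2+\eps}\poly(n)$ and polynomial space, and also in incremental polynomial time and polynomial space:
\begin{enumerate}
\item the maximal solutions of a tractable accessible set system;
\item any proximity searchable family with polynomial-time computable proximity;
\item the maximal induced $k$-degenerate subgraphs of a graph, for fixed $k$.
\end{enumerate}
\end{corollary}

\section{Polynomial Delay Requires Large Memory}
\label{sec:lower}

We now show that the exponent $2+\eps$ cannot be replaced by $1$. We first construct a graph with routes in which certain vertices can only be found at a low rate, and then encode it as a set system.

\subsection{A graph that is hard to explore}

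Let $m$ be a large power of two, $B=m^{22}$ and $\ell=\log_2(Bm^7)$. Every vertex of our graph has numbered \emph{ports}, each of which is either dead or carries an outgoing arc. Every vertex also has a \emph{route}, which is a walk to it from a root $r$, including the port numbers used. The route of $r$ is trivial.

\paragraph*{Lines.}
A \emph{line} has vertices $y_0,y_1,\dots$ and arcs $y_{j+1}\to y_j$. The \emph{hubs} are the $y_j$ with $m\mid j$, and each hub has an \emph{official} arc from $r$. \emph{Block} $g$ consists of $y_{gm},\dots,y_{gm+m-1}$ and $m-1$ \emph{corridors}. There is one corridor for each $j$ with $gm<j<(g+1)m$, and it is a path from $y_{(g+1)m}$ to $y_j$ through $\ell$ new vertices called \emph{locks}. The routes begin with official arcs and are as follows:
\begin{align*}
&r\to y_{(g+1)m}\to\text{corridor}\to y_{j+1}\to y_j &&\text{for } gm\leq j<gm+m-1,\\
&r\to y_{(g+1)m}\to y_j &&\text{for } j=gm+m-1.
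\end{align*}
The route of a lock is the route of $y_{(g+1)m}$ followed by the corridor up to that lock. Such a block is called \emph{ordinary}.

\paragraph*{Districts.}
Besides $r$, the graph consists of $B$ \emph{districts}, each with the following parts.
\begin{itemize}
\item A \emph{tail}. This is a line of $m^4+1$ ordinary blocks and a final hub, whose route is its official arc. Let $f$ be the first hub of the tail.
\item \emph{Fans} numbered $1,\dots,m-1$. A fan is a complete binary tree of $2^\ell-1$ locks, directed downwards and entered by an arc from $f$. Each bottom lock has two outgoing arcs, so the fan has $Bm^7$ \emph{exits}. The route of a lock is the route of $f$ followed by the descent to that lock.
\item $B$ \emph{pairs} of \emph{rings}, one \emph{light} and one \emph{heavy} in each pair. A ring is a line with indices modulo $m^4$, so it has $m^3$ blocks. It has one more vertex, its \emph{prize}, whose route is that of $y_0$ followed by an arc from $y_0$.
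\end{itemize}
All blocks of a ring are ordinary except block $0$, which has no corridors. Instead, for $0<j<m$, the vertex $y_j$ has an official exit in fan $j$. For $0\leq j<m-1$, the route of $y_j$ goes from $r$ to $f$, descends to the official exit of $y_{j+1}$, and ends with $y_{j+1}\to y_j$. The route of $y_{m-1}$ is $r\to y_m\to y_{m-1}$, as usual.

\paragraph*{Ports and tickets.}
A line vertex, that is, a vertex $y_j$ of a ring or a tail, has $m^5$ ports, of which $m+1$ are \emph{marked}. A lock has $2m$ ports, of which two are marked. Marked ports are chosen uniformly and independently for each vertex, and its arcs are placed on distinct marked ports uniformly at random. All other ports are dead. Prizes have no ports.

The ports of $r$ form one \emph{pool}, and the exits of each fan form another. Their targets are determined by \emph{tickets}.
\begin{itemize}
\item For each pair and each hub index $j$, the root pool has tickets numbered $1,\dots,m^6$.
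\item For each pair and each $0<j<m$, the pool of fan $j$ of its district has tickets numbered $1,\dots,m^7$.
\item Each hub of a tail has one ticket in the root pool, which is its official arc.
\end{itemize}
In the first two cases, ticket $1$ leads to $y_j$ in the light ring and all the others lead to $y_j$ in the heavy ring. Tickets $1$ and $2$ are the official arcs of these two vertices. The root has as many ports as its pool has tickets. In each pool, tickets are placed on ports by an independent uniformly random bijection.

The total number of ports is $\Theta(B^2m^9)=\Theta(m^{53})$, and there are $B^2=m^{44}$ light prizes. The vertex set does not depend on the random choices.

The idea is as follows. Almost all arcs into rings lead to heavy rings. To see whether such an arc is official, one must go around the ring to a vertex whose route uses it. Jumping from hub to hub is fast, but at block $0$ the jump leads into the tail, and checking whether a block is block $0$ takes about $m$ steps.

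\subsection{Exploring the graph}

A \emph{player} starts having seen $r$ and a fixed set $J$ of at most $m$ vertices, whose identities it knows. A \emph{query} on a seen vertex either asks for its route or follows one of its ports. All vertices in the reply become seen. The player can compare seen vertices for equality and knows how many ports they have, but is told nothing else about them.

\begin{lemma}
\label{lem:game}
There is an absolute constant $C$ such that any randomized player making $h=m^{11}$ queries sees more than $Cm$ light prizes with probability at most $C2^{-m}$.
\end{lemma}
\begin{proof}
Suppose each of at most $t$ successive trials succeeds with probability at most $p$ given the past. Then $k$ or more succeed with probability at most $\binom tkp^k$, which is at most $2^{-k}$ when $k\geq6tp$. In particular,
\begin{equation}
\label{eq:tail}
\text{at most $6tp+m$ trials succeed, except with probability $2^{-m}$.}
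\end{equation}
We let a referee make the random choices on demand. The referee also makes extra announcements, which do not affect the replies and can only help the player.

\emph{Draws.} When a route needs a ticket that has not been placed, the referee places it on a uniformly random free port of its pool. When the player follows a free port of a pool, the referee draws tickets uniformly and independently from the whole pool until an unplaced one appears. This generates the correct distribution.

To \emph{open} a pair is to announce, now and from then on, the identities of its seen vertices and of its placed tickets. To \emph{expose} a district is to do the same for its tail and fans. Initially the pairs meeting $J$ are open, the districts meeting $J$ are exposed, and all others are \emph{fresh}.

A draw is \emph{clean} if its ticket belongs to a fresh pair and, for the root pool, the district is also fresh. Such a ticket is unplaced. The pair becomes \emph{pending} and is announced, but the ticket number $\nu$ and, for the root pool, the hub index are kept secret. For the root pool the district becomes \emph{visited}, and it will be exposed at the moment this pair is opened.

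Every other draw is a \emph{clash}. The referee then announces the ticket, opens its pair if it has one, and exposes its district. If the district was visited, this also opens the pair through which it was visited. The referee does this before checking whether the ticket is already placed.

A pending pair is also opened when its \emph{alarm} rings, as defined below. Alarms are handled before the query that causes them is answered. A \emph{probe} is a query following a port that has not appeared in any earlier query or reply.

\emph{Pairs entered from a fan.} Suppose the clean draw led to $y_j$ with $0<j<m$. We will see below that the district is then already exposed. The alarm rings at the $(m^3/2)$-th query on vertices of the pair, or when a probe hits a marked port of one of its line vertices.

Until then, new vertices of the pair appear only in routes: corridors are seen whole, and probes of their locks find only dead ports. Each query increases the largest index of a block with a seen vertex by at most one, and no query moves backwards along the ring. Thus all seen line vertices of the ring have indices in $[j,m^4)$. In particular, neither $y_{j-1}$ nor the prize is seen, and the official exit of $y_j$ is never needed. Every other official ticket is unplaced when first needed, whether the ring is light or heavy. So the replies are independent of $\nu$.

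\emph{Pairs entered from the root.} Suppose the clean draw led to a hub $y_j$. Define $g^*\in\{0,\dots,m^3-1\}$ by $j+g^*m\equiv0\pmod{m^4}$. It is uniform and independent of $\nu$. List $y_j,y_{j+1},\dots$ up to the last vertex of block $0$, and continue with the tail. Regard the resulting sequence as a line $x_0,x_1,\dots$ in which the corridors of block $g^*$ are the descents to the official exits. The referee announces the positions of seen vertices in this line.

The district was fresh, so none of its other tickets has been placed and none of its ports has been examined. The official ticket of $x_0$ occurs in no route of this line. A descent to a uniformly random exit has the same distribution of used and marked ports as a corridor. Consequently, the replies are those of a line of ordinary blocks with fresh random ports, independent of $g^*$ and $\nu$, unless the player
\begin{itemize}
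\item[(a)] asks for the route of the last vertex of block $g^*$;
\item[(b)] hits with a probe the second marked port of a lock of block $g^*$;
\item[(c)] hits with a probe a marked port of a line vertex; or
\item[(d)] reaches the end of the tail.
\end{itemize}

A block $g$ of this line is \emph{tested} at the $(m/2)$-th query on its vertices or when a probe first hits a marked port of one of its locks, whichever comes first. Before replying, the referee announces whether $g=g^*$. The alarm rings at a positive test, at the $(m^3/2)$-th test of this line, at the $m^4$-th query on this line, or in case~(c).

The alarm preempts all four cases. For~(a), the player must first see the vertices of the block one after another, which takes at least $m-2$ queries on that block. Case~(b) causes a positive test or follows one. For~(d), each query advances by at most one block. In particular, before the pair is opened, its prize is not seen and no free exit of the district is followed.

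\emph{The secrets stay uniform.} Replies concerning open pairs and exposed districts depend only on announced information and new random choices. Whether a draw is clean also depends only on announced information. Together with the two cases above, this gives the following invariant. Conditioned on all replies and announcements, the secrets of pending pairs are independent, each $\nu$ is uniform, and each $g^*$ is uniform over the values not excluded by tests.

\emph{Counting.} We bound four quantities in turn. When the number of trials is bounded by an earlier step, we apply~\eqref{eq:tail} to that many initial trials. Each of the constantly many applications fails with probability at most $2^{-m}$.
\begin{enumerate}
\item \emph{There are fewer than $m$ clashes.} Every unsuccessful draw is a clash, so up to the $m$-th clash there are at most $2h$ draws. At most $3h$ districts and $3h$ pairs are then not fresh. Allowing for tail tickets, a draw clashes with probability at most $3h/B+(m^4+2)/(Bm^9)\leq4h/B$. Since $6\cdot2h\cdot4h/B=48\leq m$, the claim follows.
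\item \emph{There are $O(h/m)$ tests.} At most $2h/m$ are caused by the query threshold. A probe of a lock in an untested block hits a marked port with probability at most $1/(2m-1-m/2)\leq1/m$.
\item \emph{There are $O(h/m^4)$ alarms of pairs entered from the root, and $O(h/m^3)$ alarms of pairs entered from fans.} Before an alarm, a probe of a line vertex hits a marked port with probability at most $(m+1)/(m^5-m^4-m-1)\leq2/m^4$. A test is positive with probability at most $2/m^3$. The remaining alarms are caused by thresholds, and their number is bounded using $h$ and step~2.
\item \emph{There are $O(m)$ alarms with $\nu=1$.} By the invariant, an alarm has $\nu=1$ with probability $m^{-6}$ in the first case and $m^{-7}$ in the second. By step~3 and~\eqref{eq:tail}, there are $O(h/m^{10}+m)=O(m)$ such alarms.
\end{enumerate}

A prize is seen only if its pair is open. A light ring is seen only if it meets $J$ or a ticket numbered $1$ of its pair has been drawn. Hence each light prize seen belongs to a pair that meets $J$, to one of the at most two pairs involved in a clash, or to a pair whose alarm rang with $\nu=1$. There are $O(m)$ such pairs.
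\end{proof}

\subsection{From the graph to a set system}

Replace each vertex by a fixed balanced binary tree, directed downwards, with one leaf for each port; a prize remains a single node. An arc on a port now goes from its leaf to the top of the tree of its target. The route of a tree node is the expanded route of its vertex followed by the descent to the node.

The resulting graph $G$ has out-degree at most two and a fixed set of $\alpha=\Theta(m^{53})$ vertices. Its routes have at most $L$ vertices, for some $L=\Theta(\log^2m)$. Finding the route or the out-neighbors of a vertex of $G$ takes at most one query. We keep the name $r$ for the top of the root's tree.

Let $n=(\log_2m)^6$. For each vertex $v$ of $G$, choose $S_v\subseteq\univ$ by omitting each element independently with probability $1/L$. With probability $1-o(1)$, the following hold for every nonempty set $W$ of at most $L+1$ vertices:
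\begin{equation}
\label{eq:code}
\Bigl|\bigcap_{v\in W}S_v\Bigr|\geq n/4,\qquad
\Bigl|\bigcap_{v\in W}S_v\setminus S_u\Bigr|\geq2\quad\text{for all }u\notin W.
\end{equation}
Indeed, the two expectations are at least $n/3$ and $n/(3L)$. By the Chernoff bound each condition fails with probability $2^{-\Omega(\log^4m)}$, and there are only $2^{O(\log^3m)}$ conditions.

For a vertex $u$ with route $x_0=r,\dots,x_t=u$, and for $v$ equal to $u$ or to an out-neighbor of $u$, put
\[
I_j=S_{x_j}\cap\dots\cap S_{x_t}\cap S_v\qquad(0\leq j\leq t).
\]
Let $\good$ consist of the following sets, taken over all such $u$ and $v$:
\begin{itemize}
\item[(F1)] the subsets of $S_r$;
\item[(F2)] the sets $X$ with $I_j\subseteq X\subseteq I_{j+1}$ for some $0\leq j<t$;
\item[(F3)] the sets $(S_u\cap S_v)\cup\{w\}$ with $w\in S_v$.
\end{itemize}
Define $\comp(X)$ to be $S_r$ if $X\subseteq S_r$, and otherwise the least $S_v$ containing $X$. The lists returned by $\restr$ are sorted, and calls with illegal arguments return an error. Say that a vertex $u$ is \emph{near} $X$ if $|X\setminus S_u|\leq1$.

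\begin{lemma}
\label{lem:system}
Assume~\eqref{eq:code}. Then $(\univ,\good)$ is accessible, its maximal solutions are the $\alpha$ distinct sets $S_v$, and each restricted problem has at most four solutions. Moreover, a call with set argument $X$ can be answered as follows.
\begin{enumerate}
\item If $|X|<n/4$ or more than $L+1$ vertices are near $X$, the answer is determined by $S_r$.
\item Otherwise it is determined by $S_r$, the routes and out-neighbors of the vertices near $X$, and the sets of the vertices occurring in these.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $I_0\subseteq S_r$ and $I_0\subseteq\dots\subseteq I_t=S_u\cap S_v$. Every solution can therefore be reduced one element at a time along this chain to a subset of $S_r$, and then to $\emptyset$. So the system is accessible. Every solution lies in some $S_v$, and each $S_v$ is a solution by~(F3). These sets are pairwise incomparable by~\eqref{eq:code}, so they are exactly the maximal solutions.

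Let $X$ be of type~(F2) or~(F3), defined from $u$ and $v$. Then $u$ is near $X$, and $|X|\geq n/4$. By~\eqref{eq:code}, every vertex near $X$ is among $x_j,\dots,x_t,v$ for type~(F2), and among $u,v$ for type~(F3). This proves the two claims for membership and for $\comp$. It also shows how to recognize whether $X$ is a maximal solution.

Now consider $\restr(S_a,w)$, and let $X$ be a solution with $w\in X\subseteq S_a\cup\{w\}$. Then $a$ is near $X$ but $X\not\subseteq S_a$. For type~(F2) this forces $a=x_j$, and $X\subseteq S_{x_{j+1}}$. For type~(F3) it forces $a=u\neq v$, and $X\subseteq S_v$. Hence in all cases $X\subseteq S_b\cap(S_a\cup\{w\})$, where $b$ is $r$ or an out-neighbor of $a$. These at most three sets are solutions. The answer consists of the maximal ones among them and $S_a$.
\end{proof}

We use a generous model of \emph{black-box algorithm}. An \emph{operation} is a call to one of the three routines, or the output of a set. The next operation and memory state may be arbitrary functions of the current memory state, the last answer, the number of operations so far and a random tape. Only the size of the memory state and the number of operations are charged.

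\begin{theorem}
\label{thm:lower}
For infinitely many $n$ there is a distribution of accessible set systems on $n$ elements, with $\alpha=2^{\Theta(n^{1/6})}$ maximal solutions and at most four solutions for each restricted problem, such that the following holds. Any black-box algorithm with at most $\alpha^{1/110}$ bits of memory outputs all maximal solutions within $\alpha^{1+1/54}$ operations with probability only $o(1)$.
\end{theorem}
\begin{proof}
We use the system above, conditioned on~\eqref{eq:code}. That event has probability $1-o(1)$, so we may estimate probabilities without conditioning. Fix the random tape. For large $m$, the memory has at most $\sqrt m$ bits and the number of operations is $o(m^{54}/\log^2m)$.

Divide the run into \emph{stages} of $H=\lfloor m^{11}/(2L+2)\rfloor$ operations. A stage is determined by the instance and by its \emph{start}, which consists of its index, the initial memory state and the last answer. There are $2^{O(\sqrt m)}$ possible starts.

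We simulate a stage from a given start while reading as few of the sets $S_v$ as possible. A vertex is \emph{known} once its set has been read, and initially only $r$ is known. The simulator answers each call by Lemma~\ref{lem:system}, acting as if all vertices near the argument were known. It makes at most $2L+2$ queries per operation and reads the sets of all vertices in the replies.

Call a vertex \emph{lucky} if it is still unknown when an operation, possibly an output, has an argument of size at least $n/4$ to which it is near. A \emph{script} is a list of pairs, each consisting of an operation number and a vertex. Given a script, the simulator reads the set of each listed vertex just before handling the indicated operation. Under~\eqref{eq:code}, the script that lists the lucky vertices as they arise makes the simulation agree with the real stage. With this script, every vertex whose set is output is known.

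Let $k=\lceil\sqrt m\rceil$. There are $2^{O(k\log m)}$ choices of a start and a script with at most $k$ entries. We take two union bounds over these choices.

First, fix $G$, a start and a script with $k$ entries. The set of an unknown vertex is independent of the simulation so far. The vertex is therefore near a given argument of size at least $n/4$ with probability at most $n(1-1/L)^{n/4-1}=2^{-\Omega(\log^4m)}$. So all $k$ entries are lucky with probability $2^{-\Omega(k\log^4m)}$. A stage with at least $k$ lucky vertices would give such a script, namely its first $k$ entries. Hence, with probability $1-o(1)$, every stage has fewer than $k$ lucky vertices.

Second, fix a start and a script with fewer than $k$ entries. The simulator is then a player in the sense of Lemma~\ref{lem:game}. Its set $J$ consists of the vertices whose trees contain a scripted node. It makes at most $m^{11}$ queries, and it can generate each $S_v$ with its own coins when it first reads it. It therefore sees more than $Cm$ light prizes with probability at most $C2^{-m}$. Since $k\log m=o(m)$, with probability $1-o(1)$ this happens for no start and no script.

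Thus, with probability $1-o(1)$, no stage outputs the sets of more than $Cm$ light prizes. There are $m^{44}$ light prizes, so listing all of them takes at least $(m^{43}/C-1)H=\Omega(m^{54}/\log^2m)$ operations. This exceeds the number allowed.
\end{proof}

\begin{corollary}
No black-box algorithm lists the maximal solutions of all tractable accessible set systems in polynomial space and total time $\alpha\cdot\poly(n)$. In particular, none has polynomial space and polynomial delay. The same holds for proximity search with a polynomial-time computable ordering, so prefix-closedness cannot simply be dropped from the theorem of~\cite{BLM}.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:lower}, every fixed positive power of $\alpha$ eventually exceeds every polynomial in $n$. For the last statement, the chain $T_0\subset T_1\subset\cdots$ in the proof of Lemma~\ref{lem:routes} is an ordering of $T$ that makes these systems proximity searchable. This ordering and the function $\nxt$ are computed with polynomially many calls to the three routines.
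\end{proof}

\section{Tight Bound without the Restricted Problem}
\label{sec:seth}

SETH~\cite{IP} implies that, for every $\delta>0$, satisfiability of CNF formulas with $v$ variables cannot be decided in time $2^{(1-\delta)v}$ times a polynomial in the formula size. The reduction of~\cite{LLR} spends two elements per variable, which is the source of the exponent $q/2$ in~\cite{CGMV}. We avoid this loss by encoding variables in groups, a standard device in SETH lower bounds (see, e.g.,~\cite{LMS}).

\begin{theorem}
\label{thm:seth}
Assume SETH and let $0<\eps<1$. No algorithm lists the maximal solutions of every hereditary set system, given by a membership circuit of size $s$, in time $2^{(1-\eps)q}\poly(n,s,\alpha)$.
\end{theorem}
\begin{proof}
Choose an even constant $c$ so large that $b=\lfloor\log_2\binom c{c/2}\rfloor$ satisfies $(1-\eps)c\leq(1-\eps/2)b$. Split the $v$ variables of a formula into $g=\lceil v/b\rceil$ groups of size at most $b$. Let $\univ$ be the union of disjoint sets $\univ_1,\dots,\univ_g$ of size $c$. Encode the assignments of group $i$ by distinct subsets of $\univ_i$ of size $c/2$, and a full assignment by the union of its $g$ codes.

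Let $X\in\good$ if $|X\cap\univ_i|<c/2$ for some $i$, or if $X$ encodes a satisfying assignment. This system is hereditary and has a membership circuit of polynomial size. The code of each satisfying assignment is a maximal solution. If there is no satisfying assignment, every maximal solution has the form $(\univ\setminus\univ_i)\cup Y$ with $Y\subseteq\univ_i$, so $\alpha\leq g2^c=O(v)$.

Run the supposed algorithm for the time it is allowed when $\alpha\leq g2^c$ and $q\leq gc$. The formula is unsatisfiable exactly when the algorithm stops within this time without printing the code of a satisfying assignment. This takes time $2^{(1-\eps/2)v}$ times a polynomial, contradicting SETH.
\end{proof}

\section{Conclusions}

For tractable accessible set systems, polynomial space is compatible with incremental polynomial time but, in the black-box model, not with polynomial delay. Both are achievable together under strong accessibility~\cite{BLM}, and without accessibility the three routines allow no output-polynomial algorithm at all. When only a membership test is available, the base $2$ in the bound of~\cite{CGMV} is optimal under SETH.

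We have not determined the best exponent of $\alpha$ attainable in polynomial space, which lies between $1+1/54$ and $2+\eps$. Our lower bound also says nothing about any particular graph problem. It shows that a polynomial-delay, polynomial-space algorithm for a problem such as maximal $k$-degenerate subgraphs must use more than the existence of short computable routes.

\end{document}
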